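\documentclass[11pt]{amsart}
\usepackage[margin=1.1in]{geometry}
\usepackage{amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}

\newcommand{\Sig}{\Sigma}
\newcommand{\sig}{\sigma}
\newcommand{\cX}{\mathcal X}
\newcommand{\cA}{\mathcal A}
\newcommand{\cD}{\mathcal D}
\newcommand{\cP}{\mathcal P}
\newcommand{\io}{\mathrm{io}}
\newcommand{\oi}{\mathrm{oi}}
\newcommand{\rk}{\operatorname{rk}}
\newcommand{\Pos}{\operatorname{Pos}}
\newcommand{\init}{\operatorname{init}}
\newcommand{\Tfin}{T_{\mathrm{fin}}}
\newcommand{\Exp}{\mathrm{Exp}}
\newcommand{\EXP}{\textsc{Exptime}}
\newcommand{\sse}{\subseteq}
\newcommand{\es}{\emptyset}
\newcommand{\sm}{\setminus}
\newcommand{\eps}{\varepsilon}
\newcommand{\hole}{\square}
\newcommand{\mk}{\mathtt m}
\newcommand{\pp}{\mathtt p}
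\newcommand{\Bound}{\textsc{Bounded}}
\newcommand{\Nonem}{\textsc{Nonempty}}
\newcommand{\Both}{\textsc{Both}}

\begin{document}

\title[Regular matching for infinite trees]{Regular matching for infinite trees:\\
outside-in substitutions, exact complexity, and equality}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Regular tree languages, infinite trees, IO and OI, complexity, undecidability}

\begin{abstract}
We consider inequalities $\sig(L)\sse R$, where $L$ and $R$ are regular languages of finite and infinite trees and the unknown $\sig$ replaces variables by sets of trees with holes. Camino, Diekert, Dundua, Marin, and S\'enizergues proved Conway's theorem for such inequalities when $\sig$ is non-erasing and applied inside-out. They left open the outside-in case, the complexity, and the equation $\sig(L)=R$. We settle these three questions.

Conway's theorem holds in both modes, and $\sig$ may be erasing: solvability is decidable, and the maximal solutions are finite in number, regular, and computable. Their number is doubly exponential in the worst case for inside-out, and triply exponential for outside-in. Solvability between two regular bounds is \EXP-complete for inside-out and 2\EXP-complete for outside-in. Solvability by nonempty sets is 2\EXP-complete in both modes. Solvability of $\sig(L)=R$ is undecidable in both modes, already for finite trees and a single variable.
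\end{abstract}

\maketitle

\section{Introduction}

\subsection{Historical background}
Let $L$ be a regular language of words over letters and variables, and let $R$ be a regular language over the letters. Conway \cite[Chapt.~6]{Con71} asked for the substitutions $\sig$ of languages for variables with $\sig(L)\sse R$. He showed that every such $\sig$ lies below one of finitely many maximal ones, and that these are regular and computable. Regular word languages are closed under regular substitution, so the solvability of $\sig(L)=R$ is decidable as well. Bala \cite{Bal06} proved it \textsc{Expspace}-complete.

\subsection{Conway's result for trees}
A tree substituted for a variable can use an argument several times. This leads to two semantics \cite{ES77}. Under \emph{inside-out} (IO) substitution, all copies of an argument get the same value. Under \emph{outside-in} (OI) substitution, they are evaluated independently. For instance, if $\sig(x)=\{f(\hole_1,\hole_1)\}$ and $\sig(y)=\{a,b\}$, then $\sig_\io(x(y))=\{f(a,a),f(b,b)\}$, while $\sig_\oi(x(y))$ also contains $f(a,b)$ and $f(b,a)$.

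Camino et al.\ \cite[Thm.~6.3, Cor.~6.5]{CDD22} extended Conway's result to finite and infinite trees for non-erasing IO substitutions. Blumensath \cite{Blu23} gave a simpler algebraic proof, again for IO. The last section of \cite{CDD22} asks about the OI case, about matching complexity bounds, and about the equation $\sig_\io(L)=R$. The first and the third question are posed there even for finite trees.

Some neighbouring problems on finite trees are understood. For a given finite $\sig$, testing $\sig_\oi(L)\sse R$ is an instance of typechecking for tree transducers, which can be done in doubly exponential time \cite{Eng09}. Matching a single compressed pattern against an automaton is studied in \cite{BNS19}. It is decidable whether a homomorphic image of a regular tree language is regular \cite{GG13}.

\subsection{Statement of the main results}\label{sec:results}
Fix a mode $e\in\{\io,\oi\}$. Given $L$, $R$, and regular substitutions $\sig_1,\sig_2$, the following problems ask for a substitution $\sig$ with $\sig_e(L)\sse R$.
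\begin{itemize}
\item \Bound: we require $\sig_1(x)\sse\sig(x)\sse\sig_2(x)$ for all variables $x$.
\item \Nonem: we require $\sig(x)\ne\es$ for all variables $x$.
\item \Both: we impose both requirements.
\end{itemize}
For IO, the first two are the problems shown decidable in \cite{CDD22}.

Theorem~\ref{thm:main} proves Conway's result in both modes, for all classes of languages $L$ admitted in \cite{CDD22}, and without the restriction to non-erasing substitutions. For regular $L$, Theorems~\ref{thm:upper} and~\ref{thm:lower} give the following table.
\begin{center}
\renewcommand{\arraystretch}{1.2}
\begin{tabular}{l|l|l}
 & inside-out & outside-in\\ \hline
\Bound & \EXP-complete & 2\EXP-complete\\
\Nonem & 2\EXP-complete & 2\EXP-complete\\
\Both & 2\EXP-complete & 3\EXP-complete\\
number of maximal solutions & doubly exponential & triply exponential
\end{tabular}
\end{center}
The upper bounds hold for alternating parity automata on infinite trees. The lower bounds hold for nondeterministic automata on finite trees.

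Theorem~\ref{thm:eq} shows that ``$\exists\sig:\sig_e(L)=R$?'' is undecidable in both modes, and that so is the regularity of $\sig_e(L)$ for a given regular $\sig$. Two copies of one argument suffice for this. For non-erasing substitutions without copying, the equation is decidable (Proposition~\ref{prop:linear}).

\subsection{Roadmap}
The plan of classifying trees with holes by \emph{tasks} and then saturating a substitution is taken from \cite{CDD22}. We apply it to an automaton for the \emph{complement} of $R$, as is customary in typechecking. A counterexample to $\sig_e(L)\sse R$ then consists of a choice of trees and an accepting run, and both can be assigned to the same player of a parity game. The two modes turn out to differ in the order of two quantifiers. For IO, one tree has to satisfy all tasks that arise at a position. For OI, each task may be satisfied by its own tree.

This is carried out in Sections~\ref{sec:tasks} and~\ref{sec:main}. Describing part of a game by its exits and the least colours on the way is a familiar device \cite{Wal01,KO09}, and our certificates resemble the strategy annotations of \cite{MS95}. Section~\ref{sec:lower} contains the lower bounds. Section~\ref{sec:eq} treats equality. It witnesses a difference between two words by a common suffix, an idea known from the universality problem for automata with global equality tests \cite{FTT10,JKV09}.

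\section{Notation and preliminaries}\label{sec:not}

Let $[r]=\{1,\dots,r\}$. For a finite ranked alphabet $\Delta$, we write $T(\Delta)$ for the set of finite and infinite trees over $\Delta$, and $\Tfin(\Delta)$ for the finite ones. A tree $t$ is a labelling of its set of positions $\Pos(t)$. The root is $\eps$, and $u.i$ is the $i$-th child of $u$. If $w$ is a word of unary symbols, then $w(t)$ is the tree $t$ with $w$ written above it.

We use disjoint finite ranked alphabets $\Sig$ of function symbols and $\cX$ of variables; overlapping alphabets are made disjoint by renaming the variables. The \emph{holes} $\hole_1,\hole_2,\dots$ are further symbols of rank zero. Put $T_r=T(\Sig\cup\{\hole_1,\dots,\hole_r\})$. A tree is \emph{trivial} if its root is a hole. For $t\in T_1$, the tree $t[t']$ arises by putting $t'$ into every hole. We use this notation for sets of trees, too.

A \emph{substitution} $\sig$ assigns a set $\sig(x)\sse T_{\rk(x)}$ to each $x\in\cX$. For $f\in\Sig$ we put $\sig(f)=\{f(\hole_1,\dots,\hole_{\rk(f)})\}$. We call $\sig$ \emph{regular} if all sets $\sig(x)$ are regular, and \emph{non-erasing} if they contain no trivial tree. We write $\sig\le\sig'$ for componentwise inclusion.

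\begin{defi}
An \emph{expansion} of $s\in T(\Sig\cup\cX)$ under $\sig$ consists of a prefix-closed set of finite sequences $d$ of positions, called \emph{sites}. Each site has an \emph{origin} $o(d)\in\Pos(s)$ and a \emph{piece} $t_d\in\sig(s(o(d)))$, subject to two rules.
\begin{itemize}
\item The empty sequence is a site, with origin $\eps$.
\item The children of a site $d$ are the sequences $dv$ such that $t_d(v)$ is a hole. If $t_d(v)=\hole_i$, then $o(dv)=o(d).i$.
\end{itemize}
The expansion is \emph{productive} if every infinite branch of sites has infinitely many nontrivial pieces. It is \emph{uniform} if $t_d$ depends only on $o(d)$.
\end{defi}

For $d=(v_1,\dots,v_l)$, let $\bar d$ be the position $v_1.\cdots.v_l$. The \emph{value} of a productive expansion is the tree in $T(\Sig)$ obtained by gluing the pieces: it has the label $t_d(w)$ at position $\bar d.w$ whenever $t_d(w)$ is not a hole. We define
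\begin{align*}
\sig_\oi(s)&=\{\text{values of productive expansions of }s\},\\
\sig_\io(s)&=\{\text{values of uniform productive expansions of }s\},
\end{align*}
and $\sig_e(L)=\bigcup_{s\in L}\sig_e(s)$. Both extensions are monotone in $\sig$.

For non-erasing $\sig$, every expansion is productive, and we recover the definitions in \cite[Sec.~2.3 and App.~A.3]{CDD22}: a uniform expansion is the part of a choice function that is actually used. As there, a deleted argument is never evaluated.

\section{Regular tree languages}

An \emph{alternating parity tree automaton} (ATA) $B$ has a finite set $Q$ of states and a colouring $\chi:Q\to\mathbb N$. For each state $q$ and symbol $f$ it has a positive Boolean formula $\delta(q,f)$ over $[\rk(f)]\times Q$. The game of $B$ on a tree $t$ is played on pairs $(v,q)\in\Pos(t)\times Q$. Prover picks a set of atoms satisfying $\delta(q,t(v))$. Spoiler picks an atom $(j,q')$ from this set, and the play continues at $(v.j,q')$. A player who cannot move loses. Prover wins an infinite play if the least colour seen infinitely often is even. We let $L(B,p)$ be the set of trees on which Prover wins from $(\eps,p)$.

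In a \emph{nondeterministic} automaton (NTA), Prover picks a transition $(q,f,q_1,\dots,q_r)$ from a given list, that is, the set $\{(1,q_1),\dots,(r,q_r)\}$. A strategy of Prover is then a \emph{run}: it assigns one state to each position. A language is \emph{regular} if it is accepted by an NTA. The size of an automaton includes its transitions and its alphabet, with ranks in unary. We use the following known facts.

\begin{enumerate}
\item[(F1)] In a parity game with finitely many colours, Prover has a positional strategy that wins from every vertex from which she can win at all \cite{Zie98}.
\item[(F2)] Dualizing an ATA complements its language. Unions and intersections of ATAs can be formed in linear size \cite{MS87}.
\item[(F3)] A nondeterministic parity automaton on infinite words with $n$ states has an equivalent deterministic one with $2^{\mathrm{poly}(n)}$ states and $\mathrm{poly}(n)$ colours. It is computable in time polynomial in this number of states and in the size of the alphabet \cite{Pit07}.
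\item[(F4)] An ATA of size $n$ can be turned, in time $2^{\mathrm{poly}(n)}$, into an equivalent NTA with $\mathrm{poly}(n)$ colours \cite{MS95,Pit07}.
\item[(F5)] For two NTAs of size at most $n$ with at most $c$ colours, emptiness of the intersection is decidable in time $n^{\mathrm{poly}(c)}$. Indeed, their product is a Streett automaton with $O(c)$ pairs \cite{EJ99}.
\end{enumerate}
By (F4) and (F5), emptiness of an ATA of size $n$ is decidable in time $2^{\mathrm{poly}(n)}$.

\section{Tasks and profiles}\label{sec:tasks}

Fix a mode $e$, a language $R\sse T(\Sig)$ given by an ATA, and a regular substitution $\sig_2$ given by ATAs. Let $m$ be the size of the whole input. We write $\Exp_0$ for a polynomial in $m$, and $\Exp_{j+1}$ for a bound $2^{\Exp_j}$; the polynomial may change from one occurrence to the next. Put
\[
k=1\ \text{ if } e=\io,\qquad k=2\ \text{ if } e=\oi .
\]
We choose an automaton $B=(Q,\delta,\chi)$, a state $q_{\mathrm{in}}$ with $L(B,q_{\mathrm{in}})=T(\Sig)\sm R$, and a set $I\sse Q$ as follows.
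\begin{itemize}
\item For $e=\oi$, let $B$ be an NTA obtained from (F2) and (F4), and let $I=\{q_{\mathrm{in}}\}$.
\item For $e=\io$, let $B$ be the dual of the ATA for $R$, with an extra state $\top$ such that $\chi(\top)=0$ and $\delta(\top,f)=\bigwedge_{j\in[\rk(f)]}(j,\top)$. Let $I=\{q_{\mathrm{in}},\top\}$.
\end{itemize}
In both cases $B$ has size $\Exp_{k-1}$, and $\bigcap_{p\in I}L(B,p)=T(\Sig)\sm R$. Let $\infty$ denote an odd number larger than all colours, and put $C=\chi(Q)\cup\{\infty\}$.

\begin{defi}
An \emph{exit} of rank $r$ is a triple in $[r]\times C\times Q$. A \emph{task} of rank $r$ is a pair $(p,E)$, where $p\in Q$ and $E$ is a set of exits of rank $r$.

Consider the game of $B$ on $t\in T_r$ from $(\eps,p)$. A play that arrives at a pair $(v,q)$ with $t(v)=\hole_i$ stops. Its exit is $(i,c,q)$, where $c$ is the least colour of the states at the earlier pairs, and $c=\infty$ if $t$ is trivial. Prover wins this play if $(i,c,q)\in E$. If Prover wins the resulting game, we say that $t$ \emph{satisfies} $(p,E)$.
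\end{defi}

The trees that satisfy $(p,E)$ are accepted by an automaton of size $\Exp_{k-1}$ with states $Q\times C$. It starts in $(p,\infty)$, simulates $B$, and keeps the least colour seen so far in the second component.

\begin{defi}
A \emph{bundle} $\beta$ of rank $r$ is a partial map from $Q$ to sets of exits of rank $r$. We view it as a set of tasks, and a tree satisfies $\beta$ if it satisfies all of them. A \emph{test} is
\begin{itemize}
\item a nonempty bundle, if $e=\io$;
\item a bundle with exactly one task, if $e=\oi$.
\end{itemize}
For $S\sse T_r$, let $\pi(S)$ be the set of tests of rank $r$ that are satisfied by at least one tree in $S$. A set of tests \emph{supports} $\beta$ if it contains every test that is a subset of $\beta$.
\end{defi}

Thus, for a nonempty bundle $\beta$, the set $\pi(S)$ supports $\beta$ if and only if
\begin{equation}\label{eq:swap}
\begin{cases}
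\text{some tree in $S$ satisfies every task of $\beta$} & (e=\io),\\
\text{every task of $\beta$ is satisfied by some tree in $S$} & (e=\oi).
\end{cases}
\end{equation}
There are $(1+2^{r|C||Q|})^{|Q|}\le\Exp_k$ bundles of rank $r\le m$. If $S$ is given by an ATA of size $\Exp_0$, then $\pi(S)$ is computable in time $\Exp_k$, since each test needs one emptiness check for an ATA of size $\Exp_{k-1}$.

A \emph{profile} $\Theta$ assigns to each $x\in\cX$ a set $\Theta_x$ of tests of rank $\rk(x)$. For $f\in\Sig$ we always put $\Theta_f=\pi(\{f(\hole_1,\dots,\hole_{\rk(f)})\})$. Profiles are ordered by componentwise inclusion, and there are at most $\Exp_{k+1}$ of them. The profile of a substitution $\sig$ is $\Pi(\sig)=(\pi(\sig(x)))_{x\in\cX}$.

\subsection{Certificates}

\begin{defi}
A \emph{certificate} for $s\in T(\Sig\cup\cX)$ assigns to each $u\in\Pos(s)$ a bundle $\beta_u$ of rank $\rk(s(u))$. A \emph{trace} is a finite or infinite sequence
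\[
(u_0,q_0),\,c_1,\,(u_1,q_1),\,c_2,\,\dots
\]
with $u_0=\eps$ and $q_0\in I$, in which each step satisfies $u_{j+1}=u_j.i$ and $(i,c_{j+1},q_{j+1})\in\beta_{u_j}(q_j)$ for some $i$. The certificate is \emph{valid} if $\beta_u(q)$ is defined for every pair $(u,q)$ on a trace, and $\liminf_j c_j$ is even for every infinite trace.

We let $W(\Theta)$ be the set of trees $s$ with a valid certificate such that $\Theta_{s(u)}$ supports $\beta_u$ for all $u\in\Pos(s)$.
\end{defi}

The set $W(\Theta)$ is monotone in $\Theta$. The next proposition is the central step of the paper.

\begin{prop}\label{prop:cert}
For every substitution $\sig$, regular or not, and every $s\in T(\Sig\cup\cX)$,
\[
\sig_e(s)\not\sse R\iff s\in W(\Pi(\sig)).
\]
\end{prop}

\begin{proof}
\emph{From left to right.} Take a productive expansion of $s$ with value $t\notin R$, uniform if $e=\io$. Put $S_u=\{t_d\mid o(d)=u\}\sse\sig(s(u))$. We define a parity game $G$ on $\Pos(s)\times Q$. At $(u,q)$, Prover picks a set $E$ such that some tree in $S_u$ satisfies $(q,E)$. Spoiler picks $(i,c,q')\in E$. The colour $c$ is emitted, and the play continues at $(u.i,q')$.

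We claim that Prover wins $G$ from $(\eps,p)$ for each $p\in I$. Fix a winning strategy $\zeta$ for her in the game of $B$ on $t$ from $(\eps,p)$. When $G$ is at $(u,q)$, she stores a site $d$ with $o(d)=u$ and a finite play on $t$ that follows $\zeta$ and ends at $(\bar d,q)$. Consider the continuations of this play that follow $\zeta$, stopped when they reach a hole of $t_d$. Let $E$ be the set of their exits. The continuations that reach no hole are won by Prover, so $t_d$ satisfies $(q,E)$. She plays $E$. If Spoiler answers $(i,c,q')$, she appends to the stored play a continuation with this exit, ending at the hole $v$, say. She then replaces $d$ by $dv$.

Thus Prover is never stuck. In an infinite play of $G$, the stored sites form an infinite branch. By productivity, infinitely many emitted colours differ from $\infty$. So the stored plays converge to an infinite play that follows $\zeta$. This play is cut into finite segments, and their least colours are the emitted colours other than $\infty$. Hence the least colour emitted infinitely often is even, which proves the claim.

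Now take a positional strategy for $G$ as in (F1). Let $\beta_u(q)$ be its move at $(u,q)$ if Prover wins from there, and leave $\beta_u(q)$ undefined otherwise. Traces are plays that start at winning vertices and follow the strategy, so the certificate is valid. Each task of $\beta_u$ is satisfied by a tree in $S_u$, and $|S_u|\le1$ if $e=\io$. By \eqref{eq:swap}, $\pi(\sig(s(u)))$ supports $\beta_u$.

\emph{From right to left.} Let $(\beta_u)$ witness $s\in W(\Pi(\sig))$. We first build an expansion.

Let $e=\oi$. We choose the pieces top-down, together with states $q_d$ such that $(o(d),q_d)$ lies on a trace. The empty site gets $q_{\mathrm{in}}$. Given $q_d$, the set $E=\beta_{o(d)}(q_d)$ is defined. By \eqref{eq:swap} we can choose $t_d\in\sig(s(o(d)))$ satisfying $(q_d,E)$. Since $B$ is nondeterministic, this is witnessed by a run $\rho_d$. For each hole $v$ of $t_d$ put $q_{dv}=\rho_d(v)$. The exit of $\rho_d$ at $v$ lies in $E$ and extends the trace.

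Let $e=\io$. For each $u$ with $\beta_u\neq\es$, use \eqref{eq:swap} to choose one tree $\gamma(u)\in\sig(s(u))$ satisfying $\beta_u$. Put $t_d=\gamma(o(d))$. We check by induction that $(o(d),\top)$ lies on a trace, so that $t_d$ is defined. This holds for the empty site, as $\top\in I$. If it holds for $d$, then $t_d$ satisfies $(\top,\beta_{o(d)}(\top))$. From the state $\top$, Spoiler can force the play to any hole $v$ of $t_d$, arriving in state $\top$. So the corresponding exit lies in $\beta_{o(d)}(\top)$, and it extends the trace to $(o(dv),\top)$.

In both modes, every infinite branch of sites has produced an infinite trace, whose colour is $\infty$ exactly at the trivial pieces. Since $\infty$ is odd and the certificate is valid, the expansion is productive. Let $t\in\sig_e(s)$ be its value.

It remains to show that Prover wins on $t$ from $(\eps,q_{\mathrm{in}})$. When a play enters a piece $t_d$ in a state $q$, the earlier exits form a trace ending in $(o(d),q)$, and $t_d$ satisfies $(q,\beta_{o(d)}(q))$. For $e=\oi$ this is because $q=q_d$. Prover follows a witnessing strategy inside $t_d$, namely $\rho_d$ if $e=\oi$. This preserves the invariant. She wins every play that eventually stays in one piece. Any other play yields an infinite trace, and $\liminf_j c_j$ is the least colour seen infinitely often in the play. This colour is even. Hence $t\notin R$.
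\end{proof}

\begin{prop}\label{prop:W}
Given $\Theta$, an NTA for $W(\Theta)$ with $\Exp_{k-1}$ colours is computable in time $\Exp_k$.
\end{prop}

\begin{proof}
An infinite branch of a certificate is a word over pairs $(\beta,i)$ of a bundle and a direction. A nondeterministic parity word automaton with states $Q\times C$ can guess a trace along the branch and accept if $\liminf_j c_j$ is odd. By (F3), followed by a shift of the colours, the complement is accepted by a deterministic parity automaton $A$ with $\Exp_k$ states and $\Exp_{k-1}$ colours.

At each position $u$, the NTA guesses a bundle $\beta_u$ supported by $\Theta_{s(u)}$. It runs $A$ along all branches and uses the colours of $A$. It also maintains the set $P_u$ of states $q$ such that $(u,q)$ lies on a trace:
\[
P_\eps=I,\qquad P_{u.i}=\{q\mid (i,c,q)\in\beta_u(p)\text{ for some }p\in P_u,\ c\in C\}.
\]
A guess is allowed only if $\beta_u$ is defined on all of $P_u$. A transition is determined by a state, a symbol, and a bundle, so there are $\Exp_k$ transitions.
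\end{proof}

\subsection{The saturation of a profile}
For a profile $\Theta$, define the substitution $\sig^\Theta$ by
\[
\sig^\Theta(x)=\{t\in\sig_2(x)\mid t\text{ satisfies no test outside }\Theta_x\}.
\]
By (F2), it is given by computable ATAs of size $\Exp_k$. The definitions imply, for every $\sig$,
\begin{equation}\label{eq:galois}
\sig\le\sig^\Theta\iff \sig\le\sig_2\ \text{ and }\ \Pi(\sig)\le\Theta .
\end{equation}

\section{Main results: Inclusion in both modes}\label{sec:main}

In this section, a \emph{solution} is a substitution $\sig$ with $\sig_1\le\sig\le\sig_2$ and $\sig_e(L)\sse R$. As in \cite{CDD22}, a class of effectively presented tree languages has the property INREG if it is decidable whether a given member is contained in a given regular language.

\begin{thm}\label{thm:main}
Let $e\in\{\io,\oi\}$, let $R$, $\sig_1$, $\sig_2$ be regular, and let $L\sse T(\Sig\cup\cX)$ be arbitrary.
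\begin{enumerate}
\item Every solution lies below a maximal one. There are finitely many maximal solutions, and they are regular.
\item If $L$ ranges over a class with the property INREG, then the maximal solutions are computable, and \Bound, \Nonem, and \Both\ are decidable.
\end{enumerate}
\end{thm}

\begin{proof}
Call a profile $\Theta$ \emph{safe} if $L\cap W(\Theta)=\es$. Every profile below a safe one is safe. By Proposition~\ref{prop:cert},
\begin{equation}\label{eq:safe}
\sig_e(L)\sse R\iff\Pi(\sig)\text{ is safe}.
\end{equation}
Consider the finite set of regular substitutions
\[
\mathcal S=\{\sig^\Theta\mid \Theta\text{ is safe and }\sig_1\le\sig^\Theta\}.
\]
By \eqref{eq:galois}, we have $\sig^\Theta\le\sig_2$ and $\Pi(\sig^\Theta)\le\Theta$. So every member of $\mathcal S$ is a solution. Conversely, if $\sig$ is a solution, then $\Pi(\sig)$ is safe and $\sig\le\sig^{\Pi(\sig)}\in\mathcal S$. Therefore the maximal solutions are exactly the maximal elements of $\mathcal S$, and (1) follows.

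A profile $\Theta$ is safe if and only if $L$ is contained in the complement of $W(\Theta)$. This complement is effectively regular by Proposition~\ref{prop:W}. Under INREG we can therefore compute $\mathcal S$ and its maximal elements. The answer to \Bound\ is positive if and only if $\mathcal S\ne\es$. The answer to \Both\ is positive if and only if some member of $\mathcal S$ has only nonempty components. \Nonem\ is the special case $\sig_1(x)=\es$, $\sig_2(x)=T_{\rk(x)}$.
\end{proof}

The theorem of \cite{CDD22} is the case where $e=\io$ and $\sig_2$ is non-erasing. The version for finite trees is obtained by letting $\sig_2$ contain only finite trees.

\begin{thm}\label{thm:upper}
Let $L,R,\sig_1,\sig_2$ be given by ATAs. Recall that $k=1$ for IO and $k=2$ for OI.
\begin{enumerate}
\item There are at most $\Exp_{k+1}$ maximal solutions. NTAs for all of them are computable in time $\Exp_{k+1}$. In particular, \Both\ is in $(k+1)$\EXP.
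\item \Bound\ is in $k$\EXP.
\item \Nonem\ has the same answer in both modes, and it is in 2\EXP.
\end{enumerate}
\end{thm}

\begin{proof}
Convert the automaton for $L$ by (F4). By Proposition~\ref{prop:W} and (F5), safety of a profile is then decidable in time $(\Exp_k)^{\Exp_{k-1}}=\Exp_k$.

(1) There are at most $\Exp_{k+1}$ profiles, and each $\sig^\Theta$ is given by ATAs of size $\Exp_k$. Each inclusion check, emptiness check, and conversion to an NTA takes time $\Exp_{k+1}$.

(2) By monotonicity, a solution exists if and only if $\sig_1$ is one. We check $\sig_1\le\sig_2$ in time $\Exp_1$, compute $\Pi(\sig_1)$ in time $\Exp_k$, and apply \eqref{eq:safe}.

(3) If $\sig$ solves \Nonem\ in either mode, keep a single tree from each $\sig(x)$. The result is still a solution. All of its expansions are uniform, so it is a solution in the other mode as well. Now apply (1) with $e=\io$.
\end{proof}

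\section{Lower bounds}\label{sec:lower}

\begin{thm}\label{thm:lower}
All bounds in the table of Section~\ref{sec:results} are attained when the input is given by NTAs. This remains true if all languages consist of finite trees and only non-erasing substitutions by finite trees are admitted.
\end{thm}

For IO, \Bound\ with $\cX=\es$ and $L=\Tfin(\Sig)$ is the universality problem for NTAs on finite trees, which is \EXP-hard \cite{Sei90}. Since \Nonem\ is a special case of \Both, the theorem follows from Propositions~\ref{prop:lb1}, \ref{prop:lb2}, and~\ref{prop:count}. The automata for $L$ and $R$ in this section accept only finite trees; formally, all their colours are odd.

\subsection{Plans and views}
Fix an alternating Turing machine. On input $w$, let it work on a cyclic tape $\mathbb Z/2^N\mathbb Z$, where $N=n$ or $N=2^n$, and $n\ge|w|$ is polynomial in $|w|$. Such machines decide all languages in 2\EXP\ and in 3\EXP, respectively \cite{CKS81}.

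Let $\Gamma$ be the set of cell contents; the cell under the head also carries the state. States are universal, existential, or accepting. A non-accepting configuration has two successors, given by moves $0$ and $1$. The new content of a cell under move $b$ is a function $F_b:\Gamma^3\to\Gamma$ of the old contents of this cell and its two neighbours. Let $\init(\alpha)$ be the initial content of cell $\alpha$.

There are four \emph{kinds} of nodes. The universal kind $\wedge$ has two children, reached by moves $0$ and $1$. The existential kinds $\vee_b$, for $b\in\{0,1\}$, have one child, reached by move $b$. The accepting kind has no children. A symbol of $\Gamma$ \emph{fits} a kind unless it carries a state of a different type.

A \emph{plan} is a finite tree of kinds in which each node $\nu$ carries an arbitrary \emph{array} $\kappa_\nu:\mathbb Z/2^N\mathbb Z\to\Gamma$. Its \emph{view} at $\alpha$ replaces each $\kappa_\nu$ by the \emph{window} $(\kappa_\nu(\alpha-1),\kappa_\nu(\alpha),\kappa_\nu(\alpha+1))$. A view is \emph{$\gamma$-correct} if
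\begin{itemize}
\item the middle symbol at the root is $\gamma$;
\item each middle symbol fits the kind of its node;
\item the middle symbol of a child reached by move $b$ is $F_b$ of the window of its parent.
\end{itemize}
An NTA of constant size can check that a view is $\gamma$-correct, and another one that it is not. A plan is \emph{correct} if its view at $\alpha$ is $\init(\alpha)$-correct for every $\alpha$. By induction from the root, the correct plans are exactly the finite accepting computation trees. So $w$ is accepted if and only if a correct plan exists.

Let $\Lambda=\{0,1\}^3$. The \emph{probe} for $\alpha$ is the word $u_0\cdots u_{N-1}\in\Lambda^N$ whose three tracks spell $\alpha-1$, $\alpha$, and $\alpha+1$ in binary, least significant bit first. There is a deterministic word automaton $\cD$ of size polynomial in $|w|$ which, on words of length $N$, recognizes the probes and outputs $\init(\alpha)$. It stores two carries, the first $\lceil\log_2(|w|+1)\rceil$ bits of $\alpha$, and whether a later bit is $1$.

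We store an array $\kappa$ as a complete binary tree of height $N$. Following the bits of $\alpha$, least significant first, leads to a leaf labelled by the constant $\kappa(\alpha)$. We also use unary function symbols $\mathtt 0,\mathtt 1$ and a binary variable $z$ with the value
\[
Z=\{\mathtt 0(\hole_1),\,\mathtt 1(\hole_2)\}.
\]
If $\sig(z)=Z$ and $s$ is a finite tree with inner nodes $z$ and constants at the leaves, then $\sig_\oi(s)$ consists of the words $v(c)$ such that the path $v$ in $s$ leads to the constant $c$.

\subsection{The decision problems}

\begin{prop}\label{prop:lb1}
\Bound\ is 2\EXP-hard for OI.
\end{prop}

\begin{proof}
Let $N=n$. Encode a plan by a tree $s$ as follows. A node of kind $\tau$ with $l$ children becomes a variable $x_\tau$ of rank $1+l$. Its first argument is the array, with inner nodes $z$, and the others are its children. Let $y$ be a unary variable, and let $L$ consist of the trees $y^n(s)$ for all plans. This language has an NTA of size $O(n)$. Define $\sig=\sig_1=\sig_2$ by $\sig(z)=Z$ and
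\[
\sig(y)=\{h(\hole_1,\dots,\hole_1)\},\qquad
\sig(x_\tau)=\{f_\tau(\hole_1,\hole_1,\hole_1,\hole_2,\dots,\hole_{1+l})\},
\]
where $h$ has eight children, indexed by $\Lambda$.

A member of $\sig_\oi(y^n(s))$ starts with a complete $h$-tree of height $n$. At each position $u\in\Lambda^n$ hangs a copy of the tree of kinds. In this copy, each node $\nu$ carries three words, each spelling some address $\alpha'$ and ending in $\kappa_\nu(\alpha')$. All these addresses can be chosen freely and independently.

The NTA for $R$ guesses a path $u$ in the $h$-tree. Using $\cD$, it checks that $u$ is the probe for some $\alpha$, and computes $\init(\alpha)$. It accepts if it finds one of two faults in the copy at $u$.
\begin{enumerate}
\item For some $i\le3$ and $j<n$, bit $j$ of the $i$-th word at some node differs from bit $j$ of the $i$-th track of $u$.
\item The last symbols of the words do not form an $\init(\alpha)$-correct view.
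\end{enumerate}
For (1), it guesses $i$ and $j$ at the root and remembers one bit of $u$. So it has polynomial size.

Below the probe for $\alpha$, exactly one choice of addresses avoids fault (1), and it produces the view at $\alpha$. Hence $\sig_\oi(y^n(s))\not\sse R$ if and only if the plan is correct. The claim follows because 2\EXP\ is closed under complement.
\end{proof}

\begin{prop}\label{prop:lb2}
\Nonem\ is 2\EXP-hard, even with a single variable, of rank one. \Both\ is 3\EXP-hard for OI.
\end{prop}

\begin{proof}
In both reductions, the plan is the unknown value of a unary variable $x$. Its \emph{code} is a tree in $T_1$. A node of kind $\tau$ becomes a function symbol whose arguments are the array and the children. An inner node of an array at depth $j<N$ becomes $g(A_0,A_1,t_j)$. Here $A_0,A_1$ are the two subtrees, and the \emph{query} $t_j$ is a word ending in $\hole_1$, specified below. Let $\cP$ be the set of codes, and let $\#$ be a new constant.

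We shall write $\cP[\#]=K_0\cap\dots\cap K_l$. For each $\gamma\in\Gamma$ we shall define a set $U_\gamma$, which encodes the probes for the $\alpha$ with $\init(\alpha)=\gamma$, and a set $R_\gamma$ of trees without $\#$. All these sets will have NTAs of polynomial size. With new unary symbols $\mk_i$ and $\mk_\gamma$, put
\[
L=\{\mk_i(x(\#))\mid 0\le i\le l\}\cup\bigcup_\gamma\mk_\gamma(x(U_\gamma)),\qquad
R=\bigcup_i\mk_i(K_i)\cup\bigcup_\gamma\mk_\gamma(R_\gamma).
\]
Let $\sig$ be a solution and $P\in\sig(x)$. The first part of $L$ forces $P[\#]\in\cP[\#]$. The second part forces that $\#$ does not occur in $P$. Hence $P\in\cP$. By monotonicity we may assume $\sig(x)=\{P\}$. So it suffices to prove the following for all $P\in\cP$, $\sig(x)=\{P\}$, and $s\in U_\gamma$ encoding the probe for $\alpha$:
\begin{equation}\label{eq:view}
\sig_e(x(s))\sse R_\gamma\iff\text{the view of $P$ at $\alpha$ is $\gamma$-correct}.
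\end{equation}
Then a solution exists if and only if $w$ is accepted.

\emph{First reduction: $N=n$.} Let $t_j=\hole_1$. Then $\cP[\#]$ has an NTA of size $O(n)$, and we take $l=0$. Encode a probe $u$ by $u(\$)$, where the letters of $\Lambda$ are unary symbols and $\$$ is a constant. The automaton $\cD$ and a counter yield an NTA for $U_\gamma$. We have $\sig_e(x(u(\$)))=\{P[u(\$)]\}$ in both modes.

The NTA for $R_\gamma$ guesses a window at each node of the plan and checks that the guesses form a $\gamma$-correct view. It verifies a window $(\gamma_1,\gamma_2,\gamma_3)$ by sending the three \emph{requests} $(i,\gamma_i)$ into the array. At a $g$-node of depth $j$ it guesses $\lambda\in\Lambda$, and checks $u_j=\lambda$ in the third subtree. It passes each request $(i,\gamma_i)$ that it holds to $A_0$ or $A_1$, according to the $i$-th component of $\lambda$. A leaf must be labelled $\gamma_i$ for every request $(i,\gamma_i)$ that arrives there. The three requests arrive at the cells $\alpha-1$, $\alpha$, $\alpha+1$, which gives \eqref{eq:view}. The automaton has size $O(n)$.

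\emph{Second reduction: $N=2^n$ and $e=\oi$.} We add the variable $z$, with $\sig_1(z)=\sig_2(z)=Z$, and let $\sig_1(x)=\es$ and $\sig_2(x)=T_1$. For $j<N$, let $\langle j\rangle\in\{\mathtt 0,\mathtt 1\}^n$ be $j$ in binary, most significant bit first. Let $t_j=\langle j\rangle(\pp(\hole_1))$, where $\pp$ is a new unary symbol. We call $j$ the \emph{index} of the $g$-node.

The language $K_0$ checks the shape of the tree, with an arbitrary $n$-bit index in each query. It checks that the root of each array is a $g$-node with index $0$. It also checks that $A_0$ and $A_1$ are leaves if the index is $N-1$, and start with $g$ otherwise. For $1\le i\le n$, the language $K_i$ checks the following whenever a $g$-node is a child of a $g$-node with index $j$: the $i$-th bit of its index is the $i$-th bit of $\langle j+1\rangle$. This bit depends only on the $i$-th bit of $\langle j\rangle$ and on whether all less significant bits are $\mathtt 1$. An NTA can guess these two facts and verify them in the query. Thus $\cP[\#]=K_0\cap\dots\cap K_n$.

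Encode a probe $u$ by the complete $z$-tree $s$ of height $n$ whose leaves, from left to right, are $u_0,\dots,u_{N-1}$. The letters of $\Lambda$ are now constants. An NTA for $U_\gamma$ stores the depth and the two states of $\cD$ before and after the leaves of the current subtree. We have
\[
\sig_\oi(s)=\{\langle j'\rangle(u_{j'})\mid j'<N\}.
\]
The members of $\sig_\oi(x(s))$ arise from $P$ by filling each hole independently with one of these words. Exactly one member is \emph{honest}, meaning that every query $t_j$ receives $j'=j$.

The NTA for $R_\gamma$ accepts a tree without $\#$ in either of two ways. It may guess a query and a bit in which $j$ and $j'$ differ. Or it may proceed as in the first reduction, now checking $\lambda$ against the leaf at the end of the third subtree; this needs no depth counter. The first option accepts precisely the dishonest members. The second accepts the honest member if and only if the view at $\alpha$ is $\gamma$-correct. This gives \eqref{eq:view}.
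\end{proof}

\subsection{The number of maximal solutions}
A doubly exponential number of maximal factorizations is known to occur for words \cite{LS08}. We include an example for IO for completeness.

\begin{prop}\label{prop:count}
There are instances of size polynomial in $n$, with $\sig_1(x)=\es$ and $\sig_2(x)=T_{\rk(x)}$, that have at least $2^{2^n}$ maximal solutions for IO. For OI, there are such instances with at least $2^{2^{2^n}}$ maximal solutions.
\end{prop}

\begin{proof}
By Theorem~\ref{thm:main}, it suffices to give this many solutions, no two of which lie below a common solution.

For IO, let $L=\{f(x,y)\}$, and let $R$ consist of the trees $f(u(\$),v(\$))$ with distinct $u,v\in\{\mathtt0,\mathtt1\}^n$. An NTA guesses a position at which $u$ and $v$ differ. For each set $\cA$ of such words, map $x$ to the words in $\cA$ and $y$ to the others. These solutions are as required.

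For OI, let $\varphi,\psi$ range over the $2^{2^n}$ maps $\{0,1\}^n\to\{0,1\}$. We identify bits with the unary symbols $\mathtt0,\mathtt1$, and use constants $c_0,c_1$ and binary symbols $f,g$. Define three trees.
\begin{itemize}
\item $s_\varphi$ is the complete $z$-tree of height $n$ with $c_{\varphi(v)}$ at the end of each path $v$.
\item $C_\varphi$ is the complete $g$-tree of height $n$ with $\varphi(v)(\hole_1)$ at the end of each path $v$.
\item $M_\varphi$ arises from $C_\varphi$ by filling the hole below each path $v$ with $\pp(v(c_{\varphi(v)}))$.
\end{itemize}
Let $L$ consist of all trees $x(y(s_\varphi))$. Let $R$ consist of the finite trees that are not of the form $f(M_\varphi,M_\psi)$. Membership in $R$ is witnessed on a single branch: either the shape is wrong, or two bits at corresponding depths disagree. So $L$ and $R$ have NTAs of polynomial size.

For a set $\cA$ of maps, let $\sig_\cA(z)=Z$ and
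\[
\sig_\cA(x)=\{f(C_\varphi,\hole_1)\mid\varphi\in\cA\},\qquad
\sig_\cA(y)=\{\pp(\hole_1)\}\cup\{C_\varphi[\pp(\hole_1)]\mid\varphi\notin\cA\}.
\]
Let $f(t,t')$ be a value of $x(y(s_\psi))$. If $t=M_\varphi$, then $\varphi\in\cA$. Moreover, each word $v(c_{\varphi(v)})$ is then a value of $s_\psi$, so $\varphi=\psi$ and $\psi\in\cA$. In the same way, $t'=M_\varphi$ implies $\varphi=\psi\notin\cA$. The two cannot happen together, so $\sig_\cA$ is a solution. On the other hand, if $\varphi\in\cA\sm\cA'$, then every substitution above $\sig_\cA$ and $\sig_{\cA'}$ produces $f(M_\varphi,M_\varphi)$ from $x(y(s_\varphi))$.
\end{proof}

\section{The equality problem}\label{sec:eq}

\begin{thm}\label{thm:eq}
Let $e\in\{\io,\oi\}$. The following problems are undecidable for regular languages $L,R$ of finite trees and a single variable, of rank one.
\begin{enumerate}
\item Given $L$ and a regular non-erasing $\sig$, is $\sig_e(L)=\Tfin(\Sig)$?
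\item Given $L$ and a regular non-erasing $\sig$, is $\sig_e(L)$ regular?
\item Given $L$ and $R$, is there a substitution $\sig$ with $\sig_e(L)=R$?
\end{enumerate}
Problem (3) is $\Pi^0_1$-complete. This remains true if $\sig$ must be non-erasing, with nonempty components, and with at most two occurrences of a hole in each tree.
\end{thm}

\begin{proof}
It is $\Sigma^0_1$-complete whether a two-counter machine halts when started with zero counters \cite{Min67}. Each transition $\iota$ of such a machine has a source state, a target state, zero or nonzero tests, and an increment in $\{-1,0,1\}$ for each counter. We add a loop at the halting state that has no tests and increments the first counter.

Let $\Sig_0$ consist of a constant $\$$, a unary symbol $a$, and the transitions as ternary symbols. A \emph{record} is a tree
\[
\iota_0\bigl(a^{m_0}(\$),\,a^{n_0}(\$),\,\iota_1(\;\cdots\;\iota_l(a^{m_l}(\$),\,a^{n_l}(\$),\,\$)\cdots)\bigr),\qquad l\ge1 .
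\]
Let $K$ be the regular set of records satisfying the following conditions:
\begin{itemize}
\item $m_0=n_0=0$, and $\iota_0$ starts in the initial state;
\item the target of each transition is the source of the next, and $\iota_l$ is the added loop;
\item each pair $(m_j,n_j)$ passes the tests of $\iota_j$.
\end{itemize}
A record has a \emph{counting error} if, for some $j<l$, one of $m_{j+1}-m_j$ and $n_{j+1}-n_j$ is not the corresponding increment of $\iota_j$. Let $V$ be the set of records in $K$ without a counting error.

The set $V$ is nonempty if and only if the machine halts. In that case $V$ is not regular: $m_l$ is unbounded on $V$, and pumping the word $a^{m_l}$ alone creates a counting error.

Define $S\sse T_1$ as the set of all trees obtained as follows. Take any record, an index $j<l$, and one of the counters. Replace the values of this counter at steps $j$ and $j+1$ by $a^p(\hole_1)$ and $a^{p'}(\hole_1)$, where $\min(p,p')=0$ and $p'-p$ is not the corresponding increment of $\iota_j$. This condition depends only on $\min(p,2)$ and $\min(p',2)$, so $S$ is regular. The union of the sets $S[a^i(\$)]$ over $i\ge0$ is exactly the set of records with a counting error. To obtain a given such record, let $i$ be the smaller of the two offending values.

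Put $\sig(x)=S$ and
\[
L_0=(\Tfin(\Sig_0)\sm K)\ \cup\ \{x(a^i(\$))\mid i\ge0\}.
\]
No variable occurs below $x$, so both modes give $\sig_e(L_0)=\Tfin(\Sig_0)\sm V$. This proves the undecidability of (1) and (2).

For (3), add unary symbols $\mk_0,\mk_1,\mk_2$ and constants $c_1,c_2$. Let
\[
L=\mk_0(L_0)\cup\{\mk_1(x(c_1)),\,\mk_2(x(c_2))\},\qquad
R=\mk_0(\Tfin(\Sig_0))\cup\mk_1(S[c_1])\cup\mk_2(S[c_2]).
\]
Suppose $\sig_e(L)=R$. Then $\sig(x)[c_i]=S[c_i]$ for $i=1,2$. The second of these equations shows that $c_1$ does not occur in $\sig(x)$. The first then gives $\sig(x)=S$. Hence the equation $\sig_e(L)=R$ is solvable if and only if $V=\es$, that is, if and only if the machine does not halt. The only possible solution obeys all the restrictions listed in the theorem.

It remains to show that (3) is in $\Pi^0_1$. By monotonicity, the equation is solvable if and only if $R\sse\sig_e(L)$ for one of the maximal solutions $\sig$ of the inclusion. These form a finite computable list. The restrictions in the theorem amount to a regular bound $\sig_2$ and an emptiness check. For a finite tree $t$, we can decide $t\in\sig_e(L)$ by testing $\sig_e(L)\sse T(\Sig)\sm\{t\}$ with Theorem~\ref{thm:upper}. So (3) is a finite disjunction of $\Pi^0_1$ statements.
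\end{proof}

\begin{rem}
For IO, problem (3) is undecidable even for a fixed language $L$ with six trees. Take two more variables $y,y'$ of rank zero, and let
\[
L=\{\mk_0(x(y)),\ \mk_0(y'),\ \mk_1(x(c_1)),\ \mk_2(x(c_2)),\ \mk_3(y),\ \mk_4(y')\}.
\]
Add $\mk_3(a^*(\$))$ and $\mk_4(\Tfin(\Sig_0)\sm K)$ to $R$. This forces the values of $y$ and $y'$, and the argument above applies.
\end{rem}

The bound of two occurrences in Theorem~\ref{thm:eq} cannot be lowered.

\begin{prop}\label{prop:linear}
Let $L,R,\sig_1,\sig_2$ be regular, with finite or infinite trees. Suppose that $\sig_2$ is non-erasing and that no hole occurs twice in any tree of any $\sig_2(x)$. Then it is decidable whether $\sig_e(L)=R$ for some $\sig$ with $\sig_1\le\sig\le\sig_2$.
\end{prop}

\begin{proof}
It suffices to test the maximal solutions $\sig$ of the inclusion, which are regular and computable. For such a $\sig$, each position is the origin of at most one site. So the two modes agree, and $\sig_e(L)$ is effectively regular by the usual argument, which we recall.

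Let $A$ be an NTA for $L$ all of whose transitions lead to states with nonempty language. An automaton guesses a division of its input into pieces. For each piece it guesses a transition $(q,x,q_1,\dots,q_r)$ of $A$, where $q$ is the state handed to this piece; the first piece gets the initial state. It runs an NTA for $\sig(x)$ on the piece, and hands $q_i$ to the piece that begins at $\hole_i$. A branch that stays in one piece must satisfy the parity condition of the automaton for that piece. Every other infinite branch must satisfy the parity condition of $A$ on the states handed down. This is an $\omega$-regular condition on branches. Since no hole is repeated, the guesses describe part of a single tree of $L$. A deleted argument can be completed by any tree in $L(A,q_i)$.
\end{proof}

\section{Conclusion and open problems}

Conway's theorem on inclusions holds for trees in both modes. For \Bound, for \Both, and for the number of maximal solutions, outside-in costs exactly one exponential more than inside-out. The consequence for equations, which is immediate for words, fails once an argument can be copied. All our negative results concern finite trees. So restricting $L$ and $R$ to B\"uchi languages, as suggested in \cite{CDD22}, does not avoid them.

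We have not determined the degree of unsolvability of the equality problem on infinite trees, nor the complexity of the problem in Proposition~\ref{prop:linear}. The proof of Theorem~\ref{thm:eq} uses an infinite set $\sig(x)$. It leaves open whether one can decide the existence of a \emph{homomorphism} that maps $L$ onto $R$.

\begin{thebibliography}{CDD+22}

\bibitem[Bal06]{Bal06} S.~Bala. Complexity of regular language matching and other decidable cases of the satisfiability problem for constraints between regular open terms. \emph{Theory Comput. Syst.} 39, 2006.

\bibitem[Blu23]{Blu23} A.~Blumensath. The power-set construction for tree algebras. \emph{Log. Methods Comput. Sci.} 19(4):9, 2023. arXiv:2207.00563.

\bibitem[BNS19]{BNS19} I.~Boneva, J.~Niehren, and M.~Sakho. Regular matching and inclusion on compressed tree patterns with context variables. In \emph{Proc. LATA}, 2019.

\bibitem[CDD+22]{CDD22} C.~Camino, V.~Diekert, B.~Dundua, M.~Marin, and G.~S\'enizergues. Regular matching problems for infinite trees. \emph{Log. Methods Comput. Sci.} 18(1):25, 2022. arXiv:2004.09926.

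\bibitem[CKS81]{CKS81} A.~K. Chandra, D.~C. Kozen, and L.~J. Stockmeyer. Alternation. \emph{J. ACM} 28, 1981.

\bibitem[Con71]{Con71} J.~H. Conway. \emph{Regular Algebra and Finite Machines}. Chapman and Hall, 1971.

\bibitem[EJ99]{EJ99} E.~A. Emerson and C.~S. Jutla. The complexity of tree automata and logics of programs. \emph{SIAM J. Comput.} 29, 1999.

\bibitem[Eng09]{Eng09} J.~Engelfriet. The time complexity of typechecking tree-walking tree transducers. \emph{Acta Inform.} 46, 2009.

\bibitem[ES77]{ES77} J.~Engelfriet and E.~M. Schmidt. IO and OI, parts I and II. \emph{J. Comput. Syst. Sci.} 15, 1977, and 16, 1978.

\bibitem[FTT10]{FTT10} E.~Filiot, J.-M. Talbot, and S.~Tison. Tree automata with global constraints. \emph{Int. J. Found. Comput. Sci.} 21, 2010.

\bibitem[GG13]{GG13} G.~Godoy and O.~Gim\'enez. The HOM problem is decidable. \emph{J. ACM} 60, 2013.

\bibitem[JKV09]{JKV09} F.~Jacquemard, F.~Klay, and C.~Vacher. Rigid tree automata. In \emph{Proc. LATA}, 2009.

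\bibitem[KO09]{KO09} N.~Kobayashi and C.-H.~L. Ong. A type system equivalent to the modal mu-calculus model checking of higher-order recursion schemes. In \emph{Proc. LICS}, 2009.

\bibitem[LS08]{LS08} S.~Lombardy and J.~Sakarovitch. The universal automaton. In \emph{Logic and Automata: History and Perspectives}. Amsterdam University Press, 2008.

\bibitem[Min67]{Min67} M.~L. Minsky. \emph{Computation: Finite and Infinite Machines}. Prentice-Hall, 1967.

\bibitem[MS87]{MS87} D.~E. Muller and P.~E. Schupp. Alternating automata on infinite trees. \emph{Theor. Comput. Sci.} 54, 1987.

\bibitem[MS95]{MS95} D.~E. Muller and P.~E. Schupp. Simulating alternating tree automata by nondeterministic automata. \emph{Theor. Comput. Sci.} 141, 1995.

\bibitem[Pit07]{Pit07} N.~Piterman. From nondeterministic B\"uchi and Streett automata to deterministic parity automata. \emph{Log. Methods Comput. Sci.} 3(3), 2007.

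\bibitem[Sei90]{Sei90} H.~Seidl. Deciding equivalence of finite tree automata. \emph{SIAM J. Comput.} 19, 1990.

\bibitem[Wal01]{Wal01} I.~Walukiewicz. Pushdown processes: games and model-checking. \emph{Inf. Comput.} 164, 2001.

\bibitem[Zie98]{Zie98} W.~Zielonka. Infinite games on finitely coloured graphs with applications to automata on infinite trees. \emph{Theor. Comput. Sci.} 200, 1998.

\end{thebibliography}

\end{document}
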